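\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\title{Extremal metrics on toric manifolds\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the Abreu equation on a uniformly stable Delzant
polytope has a solution which defines a smooth toric metric. For surfaces this
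is the theorem of Chen, Li and Sheng, without their condition on the edges.
The proof is the same in every dimension. The main estimate comes from the
maximum principle on a single section of the K\"ahler potential.
\end{abstract}

\tableofcontents

\section{Introduction}

The existence of Calabi's extremal metrics is governed by stability. On a toric
manifold the whole question can be posed on the Delzant polytope $\Delta$.
Following Guillemin \cite{Gu} and Abreu \cite{Ab}, one describes an invariant
metric by a convex function on $\Delta$, and prescribing the scalar curvature
becomes a fourth order equation for this function. Donaldson formulated
stability for polytopes in \cite{D1} and settled the constant scalar curvature
problem on surfaces in \cite{D2,D3,D4}. Chen, Li and Sheng \cite{CLS} then
solved the equation on surfaces for every uniformly stable $(\Delta,K)$ such
that $K$ does not vanish identically on any edge. Their proof combines the
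affine blow-up analysis of \cite{CLS1} with lower bounds for distances along
the edges, and it treats the interior, the edges and the vertices separately.

A second route was opened by Chen and Cheng \cite{CC1,CC2}, whose estimates
control a metric on any compact K\"ahler manifold by its scalar curvature and
its entropy. Li, Lian and Sheng \cite{LLS} bounded the entropy in the toric
case and deduced the existence theorem for all $K$ and in all dimensions; see
also \cite{Ap}. This route passes through an auxiliary complex Monge--Amp\`ere
equation solved by Yau's theorem, the $\alpha$-invariant, Ko\l odziej's
estimate, integral $W^{2,p}$ estimates and Moser iteration. More recently,
J.~Tian and Zheng \cite{TZ} reached toric metrics of constant scalar curvature
by the pseudo-Calabi flow.

The purpose of this paper is to give a direct proof of the following theorem.

\begin{theorem}\label{main}
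Let $M$ be a compact toric manifold of complex dimension $n$ with Delzant
polytope $\Delta$, and let $K\in C^\infty(\bar\Delta)$. If $(\Delta,K)$ is
uniformly stable, then the K\"ahler class determined by $\Delta$ contains a
smooth $\mathbb T^n$-invariant metric whose scalar curvature, as a function of
the moment map, is $K$.
\end{theorem}

Uniform stability is recalled in Definition \ref{stable}. The case $n=2$
contains \cite[Theorem 1.1]{CLS}. For $n=2$ and $K>0$, relative
$K$-polystability implies uniform stability \cite[Proposition 5.2.2]{D1}, so we
also recover \cite[Theorem 1.2]{CLS}.

\begin{corollary}
If $n=2$, $K$ is a positive affine function and $(\Delta,K)$ is relatively
$K$-polystable, then $M$ carries an invariant extremal metric with scalar
curvature $K$.
\end{corollary}

The statement of Theorem \ref{main} is known from \cite{LLS}; our contribution
is the proof. The a priori estimate has three steps.

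\begin{enumerate}
\item We bound the potential and the volume ratio together. The tools are the
area formula and Morrey's inequality on $\Delta$.
\item In the chart $\C^n$ of a vertex, Bochner's formula gives a function $Z$
which controls the metric and satisfies $\square Z\ge cZ^2-C$ on a polydisc.
\item Let $\Lambda$ be the size of these functions over the whole manifold,
and take a point where it is nearly attained. Subtract from the convex
potential its tangent plane at that point. The result has Laplacian $n$, and
its sublevel set of height one lies in one of the polydiscs. Using it as a
barrier for $Z$ gives $\Lambda^2\le C\Lambda+C$.
\end{enumerate}

The third step is the main point, and we have not found it in the literature.
It replaces the analysis of the edges in \cite{CLS,CLS1}, and it replaces both
the $W^{2,p}$ estimate and the Moser iteration in \cite{CC1}.

The first two steps owe much to earlier work. An inequality like the one in
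Step 2 was found in \cite{CLS1} and used in \cite{CLS} near the vertices, once
the edges were under control. The weight $e^{h/2}$ in \S\ref{sec:ineq} occurs
there and in \cite{CC1}. The lower bound for the volume ratio is the argument
of \cite{CLS2,CC1}. The upper bound is modelled on the
Alexandrov--Bakelman--Pucci argument of \cite{CC1}, with a Legendre transform
in place of the auxiliary equation. Bounding a toric potential by the Sobolev
inequality on $\Delta$ is an idea found in \cite[\S3.3]{D5} and \cite{BB}.
Contact sets and toric sublevel sets are also used in \cite{TZ}, and working on
sections goes back to Pogorelov. The continuity path is Donaldson's \cite{D3}.

All three steps are proved here in full. Besides textbook analysis and K\"ahler
geometry, we quote only the toric formalism of \S\ref{sec:toric} and the
Evans--Krylov estimate, stated as Theorem \ref{EK}. Steps 1, 2 and 3 occupy
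\S\ref{sec:det}, \S\ref{sec:ineq} and \S\ref{sec:metric} respectively, and
\S\ref{sec:proof} completes the proof of Theorem \ref{main}.

\section{K\"ahler geometry on toric manifolds}\label{sec:toric}

This section fixes notation. The facts in it are standard; see
\cite{Gu,Ab,D1,Ap}.

\subsection{Potentials and the Legendre transformation}

Write
\[
\Delta=\{\xi\in\R^n \mid l_k(\xi)>0 \text{ for all } k\},\qquad
l_k(\xi)=\langle\xi,\nu_k\rangle-\lambda_k,
\]
where the $\nu_k$ are the primitive inward normals of the facets. On the open
orbit $(\C^*)^n\subset M$ put $x_i=\log|z_i|^2$, and regard invariant functions
as functions of $x\in\R^n$. The Legendre transform of such a function $y$ is
\[
y^*(\xi)=\sup_{x\in\R^n}\big(\langle\xi,x\rangle-y(x)\big).
\]
On the open orbit the Guillemin metric is $\omega_o=\sqrt{-1}\p\bar\p g$, where
$g$ is convex and $g^*=v:=\sum_k l_k\log l_k$.

Let $\mc H$ be the set of invariant functions $\phi\in C^\infty(M)$ with
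$\omega_o+\sqrt{-1}\p\bar\p\phi>0$. For $\phi\in\mc H$ we write
\[
f=g+\phi,\qquad \omega_f=\omega_o+\sqrt{-1}\p\bar\p\phi,\qquad u=f^*.
\]
Then $u-v\in C^\infty(\bar\Delta)$. The map $\xi=\nabla f$ is a diffeomorphism
$\R^n\to\Delta$ with inverse $\nabla u$, and it extends to the moment map
$\xi:M\to\bar\Delta$. At corresponding points, the Hessian $(f_{ij})$ in $x$
equals the inverse $(u^{ij})$ of the Hessian of $u$ in $\xi$. If $d\mu$ is
Lebesgue measure on $\Delta$, then for Borel functions $\beta\ge0$
\begin{equation}\label{change}
\int_\Delta\beta(\nabla u)\,d\mu=\int_{\R^n}\beta(x)\det(f_{ij})\,dx .
\end{equation}
The Legendre transformation preserves the uniform distance between convex
functions, so
\begin{equation}\label{isom}
\max_M|\phi|=\max_{\bar\Delta}|u-v|.
\end{equation}

\subsection{Coordinate charts}\label{sec:charts}

Let $\vartheta$ be a vertex. After a translation and a change of lattice basis
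we have $\vartheta=0$, and the functions $l_k$ which vanish at $\vartheta$ are
$\xi_1,\dots,\xi_n$. This changes $x$ linearly, adds one linear function to
both $f$ and $g$, and leaves the values of $u$ unchanged. We call the result
\emph{$\vartheta$-coordinates}. The corresponding $z_1,\dots,z_n$ identify an
open subset $\mathsf U_\vartheta$ of $M$ with $\C^n$, and these charts cover
$M$. In $\vartheta$-coordinates $f$ and $g$ extend smoothly to
$\mathsf U_\vartheta$ as potentials of $\omega_f$ and $\omega_o$, and
\[
\xi_i=X_if\ge0,\qquad X_i:=z_i\frac{\p}{\p z_i}.
\]
The holomorphic vector fields $X_i$ extend to $M$ and act on invariant
functions as $\p/\p x_i$.

\subsection{The Abreu equation}

Norms and inner products of tensors are taken with respect to $\omega_f$, and
$\square=f^{i\bar j}\p_i\p_{\bar j}$ is its Laplacian. For an invariant
function $\chi$ on the open orbit, $\square\chi=f^{ij}\chi_{x_ix_j}$ and
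$|\p\chi|^2=f^{ij}\chi_{x_i}\chi_{x_j}$. The scalar curvature is
\[
\mc S=-\square\log\det(f_{i\bar j})
=-\sum_{i,j}\frac{\p^2u^{ij}}{\p\xi_i\p\xi_j},
\]
and it is a smooth function $\mc S(u)$ on $\bar\Delta$. We wish to find
$\phi\in\mc H$ such that
\begin{equation}\label{abreu}
\mc S(u)=K.
\end{equation}

Fix $p\in\Delta$, and call a convex function \emph{normalized} if it is
nonnegative and vanishes at $p$. Subtracting an affine function from $u$
amounts to pulling $\omega_f$ back by an element of $(\C^*)^n$ and adding a
constant to $\phi$. Hence a solution of \eqref{abreu} can always be chosen with
$u$ normalized.

\subsection{$K$-stability}

Let $d\sigma$ be the measure on $\p\Delta$ which on the facet $\{l_k=0\}$ is
Euclidean measure divided by $|\nu_k|$. Set
\[
\mc L_K(\chi)=\int_{\p\Delta}\chi\,d\sigma-\int_\Delta K\chi\,d\mu .
\]
Let $\mc C$ be the set of convex functions in
$C(\bar\Delta)\cap C^\infty(\Delta)$. Donaldson's integration by parts formula
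\cite[Lemma 3.3.5]{D1} states that for $\phi\in\mc H$ and $\chi\in\mc C$,
\begin{equation}\label{parts}
\int_\Delta u^{ij}\chi_{\xi_i\xi_j}\,d\mu=\mc L_{\mc S(u)}(\chi).
\end{equation}

\begin{defn}\label{stable}
Let $\lambda>0$. We say that $\Delta$ is \emph{$(K,\lambda)$-stable} if
$\mc L_K$ vanishes on affine functions and
\[
\mc L_K(\chi)\ge\lambda\int_{\p\Delta}\chi\,d\sigma
\qquad\text{for all normalized }\chi\in\mc C.
\]
The pair $(\Delta,K)$ is \emph{uniformly stable} if this holds for some
$\lambda>0$.
\end{defn}

It is enough to require the inequality for normalized convex
$\chi\in C^\infty(\bar\Delta)$, because $\chi(p+s(\xi-p))$ tends to $\chi(\xi)$
uniformly as $s\uparrow1$. The definition in \cite{CLS} also asks for
polystability, of which we use only the vanishing on affine functions.

\section{Estimates of the determinant}\label{sec:det}

In \S\ref{sec:det}--\S\ref{sec:metric} we assume that $\Delta$ is
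$(K,\lambda)$-stable, that $\|K\|_{C^1(\bar\Delta)}\le K_o$, and that
$\phi\in\mc H$ solves \eqref{abreu} with $u$ normalized. Unless we say
otherwise, $c$ and $C$ denote positive constants depending only on
$\Delta,p,\lambda$ and $K_o$. Define
\[
F=\log\frac{\omega_f^n}{\omega_o^n}=\log\frac{\det(f_{ij})}{\det(g_{ij})},
\qquad T=\tr_{\omega_f}\omega_o,\qquad m=\max_MF.
\]
The two metrics have the same volume, so $m\ge0$.

\begin{prop}\label{det}
We have $|\phi|+|F|\le C$ on $M$, and $0\le u\le C$ on $\bar\Delta$.
\end{prop}

We first bound $\phi$ by a sublinear function of $m$, and then bound $m$ by the
same function.

\subsection{Integral estimates}

\begin{lemma}\label{L1}
$\displaystyle\int_\Delta\Big(|\nabla u|+\sum_iu^{ii}\Big)d\mu\le C$.
\end{lemma}

\begin{proof}
Taking $\chi=|\xi|^2/2$ in \eqref{parts} bounds the integral of
$\sum u^{ii}$. Taking $\chi=u$ gives $\mc L_K(u)=n\Vol(\Delta)$, so
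$\int_{\p\Delta}u\,d\sigma\le C$ by stability. The total variation of a
nonnegative convex function on a segment is at most the sum of its two end
values. Applying this on the chords of $\Delta$ parallel to the $\xi_i$-axis
and integrating, we get
$\int_\Delta|u_{\xi_i}|\,d\mu\le C\int_{\p\Delta}u\,d\sigma$.
\end{proof}

Put $q=n+1$ and $\bar m=(1+m)^{1-1/q}$. Since $q>n$, Morrey's inequality gives
\begin{equation}\label{morrey}
\osc_\Delta\chi\le C\|\nabla\chi\|_{L^q(\Delta)}
\end{equation}
for every locally Lipschitz function $\chi$ on $\Delta$.

\begin{lemma}\label{Lq}
$\|\nabla u\|_{L^q(\Delta)}+\max_{\bar\Delta}u+\max_M|\phi|\le C\bar m$.
\end{lemma}

\begin{proof}
Since $|\nabla v|\le C+C\sum_k|\log l_k|$, there is $\kappa>0$, depending only
on $\Delta$, such that $e^{2\kappa|\nabla v|}$ is integrable on $\Delta$. Using
\eqref{change} for $f$ and for $g$, together with
$\det(f_{ij})\le e^m\det(g_{ij})$, we find
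\[
\int_\Delta e^{2\kappa|\nabla u|}d\mu
\le e^m\int_\Delta e^{2\kappa|\nabla v|}d\mu\le Ce^m.
\]
Let $s_0=(1+m)/\kappa$. If $0\le s\le s_0$, then $s^q\le s_0^{q-1}s$. If
$s\ge s_0$, then $s^q\le Ce^{\kappa s}\le Ce^{-m}e^{2\kappa s}$. Hence, by
Lemma \ref{L1},
\[
\int_\Delta|\nabla u|^qd\mu\le Cs_0^{q-1}+C\le C\bar m^q.
\]
The other two bounds follow from \eqref{morrey}, $u(p)=0$ and \eqref{isom}.
\end{proof}

\subsection{The upper bound of the determinant}

Fix $A$ such that $-(A-1)\omega_o\le\Ric(\omega_o)\le(A-1)\omega_o$. Since
$\square F=\tr_{\omega_f}\Ric(\omega_o)-K$ and $\square\phi=n-T$, we have
\begin{equation}\label{two}
\square(F-A\phi)\ge T-C,\qquad \square(F+A\phi)\le C-T.
\end{equation}

\begin{lemma}\label{upper}
$m\le C$.
\end{lemma}

\begin{proof}
Consider the function $y=g-F+A\phi$ on $\R^n$. As $\square g=T$, the first
inequality in \eqref{two} says that $f^{ij}y_{ij}\le C$. By the
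arithmetic-geometric mean inequality,
\begin{equation}\label{amgm}
\det(y_{ij})\le C\det(f_{ij})\qquad\text{on }E:=\{x\mid (y_{ij}(x))\ge0\}.
\end{equation}

Because $y-g$ is bounded, $y^*$ is a finite convex function on $\Delta$, and
the supremum defining $y^*(\xi)$ is attained for each $\xi\in\Delta$. A
maximizing point $x$ lies in $E$ and satisfies $\nabla y(x)=\xi$. It is also a
subgradient of $y^*$ at $\xi$, so it equals $\nabla y^*(\xi)$ wherever $y^*$ is
differentiable, that is, almost everywhere. The area formula for $\nabla y$ on
$E$, followed by \eqref{amgm} and \eqref{change}, gives for every Borel
function $\beta\ge0$
\begin{equation}\label{compare}
\int_\Delta\beta(\nabla y^*)\,d\mu\le\int_E\beta\det(y_{ij})\,dx
\le C\int_\Delta\beta(\nabla u)\,d\mu .
\end{equation}

We use \eqref{compare} twice. With $\beta(x)=|x|^q$, Lemma \ref{Lq} and
\eqref{morrey} give
\[
\osc_\Delta y^*\le C\bar m.
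\]
With $\beta(x)=|x|+\sum_if_{ii}(x)$, the right side of \eqref{compare} is
bounded by Lemma \ref{L1}. So there is a point $\xi'\in\Delta$ whose maximizing
point $x'$ satisfies $|x'|+\sum_if_{ii}(x')\le C$. At $x'$ we have
$\det(f_{ij})\le C$ and $\det(g_{ij})\ge c$, hence $F(x')\le C$. Therefore
\[
y^*(\xi')=\langle\xi',x'\rangle-g(x')+F(x')-A\phi(x')\le C\bar m,
\]
and consequently $y^*\le C\bar m$ on all of $\Delta$.

Now let $x\in\R^n$ be arbitrary and put $\eta=\nabla g(x)$. Then
\[
C\bar m\ge y^*(\eta)\ge\langle\eta,x\rangle-y(x)=v(\eta)+F(x)-A\phi(x).
\]
Since $v$ is bounded and $|\phi|\le C\bar m$, we obtain
$m\le C(1+m)^{1-1/q}$. This bounds $m$.
\end{proof}

\subsection{The lower bound of the determinant}

\begin{proof}[Proof of Proposition \ref{det}]
Lemmas \ref{Lq} and \ref{upper} bound $u$ and $|\phi|$, and they bound $F$ from
above. At a minimum point of $F+A\phi$ on $M$, the second inequality in
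\eqref{two} gives $T\le C$, so $e^{-F}\le(T/n)^n\le C$ at that point. Since
$\phi$ is bounded, $F\ge-C$ everywhere.
\end{proof}

\section{A differential inequality}\label{sec:ineq}

Fix a vertex $\vartheta$ and work in $\vartheta$-coordinates on the polydisc
\[
\Omega_\vartheta(R)=\{z\in\mathsf U_\vartheta\mid |z_i|\le R\text{ for all }i\}.
\]
In this section the constants may also depend on $R$. Put
\[
h=\log\det(f_{i\bar j}),\qquad \Psi=|\p h|^2,\qquad
\tau=\sum_i|dz_i|^2+\sum_i|X_i|^2,\qquad r=|\Ric(\omega_f)|,
\]
where the last norm is the Hilbert--Schmidt norm. We have
$R_{i\bar j}=-h_{i\bar j}$ and $\square h=-K$, where $K$ stands for
$K\circ\xi$. Since $h=F+\log\det(g_{i\bar j})$, Proposition \ref{det} gives a
constant $B\ge1$ with $|h|\le B$ on $\Omega_\vartheta(R)$. From
$\p_{\bar j}\xi_i=z_if_{i\bar j}$ we get
\begin{equation}\label{xi}
|\p\xi_i|^2=|X_i|^2,\qquad \square\xi_i=1+X_ih.
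\end{equation}
In particular $|\p K|^2\le C\tau$.

\begin{prop}\label{ineq}
There is a smooth invariant function $Z$ on $\Omega_\vartheta(R)$ such that
\[
c(\Psi+\tau)\le Z\le C(\Psi+\tau)\qquad\text{and}\qquad\square Z\ge cZ^2-C.
\]
\end{prop}

We need two lemmas. In the first the Ricci curvature appears with a good sign,
and this pays for the error terms of the second.

\begin{lemma}\label{P}
Let $\epsilon=1/(8B^2)$, $b=h/2+\epsilon h^2$ and $P=e^b\Psi$. Then
\[
\square P\ge c_1(r^2+\Psi^2)-C(\Psi+\tau)
\]
for a constant $c_1>0$.
\end{lemma}

\begin{proof}
In this proof subscripts denote covariant derivatives in a unitary frame, and
repeated indices are summed. Bochner's formula, with
$R_{i\bar j}=-h_{i\bar j}$ and $\square h=-K$, reads
\[
\square\Psi=\sum|h_{ij}|^2+r^2-h_{i\bar j}h_{\bar i}h_j
-2\,\mathrm{Re}\,(K_ih_{\bar i}).
\]
Write $b'=\frac12+2\epsilon h$ and $b''=2\epsilon$. Then
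\[
e^{-b}\square P=\square\Psi+2b'\,\mathrm{Re}\,(\Psi_jh_{\bar j})
+(b''+b'^2)\Psi^2-b'K\Psi .
\]
Substituting $\Psi_j=h_{ij}h_{\bar i}+h_ih_{j\bar i}$ and completing the
square, we obtain
\begin{align*}
e^{-b}\square P={}&\sum|h_{ij}+b'h_ih_j|^2+r^2
+(2b'-1)h_{i\bar j}h_{\bar i}h_j+2\epsilon\Psi^2\\
&-b'K\Psi-2\,\mathrm{Re}\,(K_ih_{\bar i}).
\end{align*}
The third term has absolute value at most
\[
4\epsilon B\,r\Psi\le\tfrac12r^2+8\epsilon^2B^2\Psi^2
=\tfrac12r^2+\epsilon\Psi^2 .
\]
The last two terms are at most $C(\Psi+\tau)$ in absolute value. Since $b$ is
bounded, the lemma follows.
\end{proof}

\begin{lemma}\label{Q}
Let $\rho=|z|^2+|\xi|^2$ and $Q=e^\rho\tau$. Then
\[
\square Q\ge\tfrac12\tau^2-C_1(r^2+\Psi^2)
\]
for a constant $C_1>0$.
\end{lemma}

\begin{proof}
We have $\tau=|s|^2$, where $s=(dz_1,\dots,dz_n,X_1,\dots,X_n)$ is a nowhere
vanishing holomorphic section of a direct sum of cotangent and tangent bundles.
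The trace of the curvature acts on each summand by $\pm\Ric(\omega_f)$, so
Bochner's formula gives $\square\tau\ge|\nabla s|^2-r\tau$. Also
$\p\tau=\langle\nabla s,s\rangle$, so $|\p\tau|^2\le\tau|\nabla s|^2$. Hence
\[
\square\log\tau\ge-r.
\]
Next, $\square|z|^2=\sum|dz_i|^2$. By \eqref{xi}, $\xi_i\ge0$ and
$|X_ih|\le|X_i|\sqrt\Psi$,
\[
\square\,\xi_i^2=2|X_i|^2+2\xi_i(1+X_ih)\ge|X_i|^2-\xi_i^2\Psi .
\]
Thus $\square\rho\ge\tau-C\Psi$. Since $\tau\le Q\le C\tau$, we conclude that
\[
\square Q\ge Q\,\square\log Q\ge Q(\tau-C\Psi-r)\ge\tau^2-C\tau(\Psi+r),
\]
and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
Take $Z=NP+Q$ with $N=(C_1+1)/c_1$. This function is comparable to
$\Psi+\tau$, and the two lemmas give
\[
\square Z\ge\Psi^2+\tfrac12\tau^2-C(\Psi+\tau)\ge cZ^2-C.\qedhere
\]
\end{proof}

\section{Estimates of the metric}\label{sec:metric}

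\subsection{Sections of the potential}

For $x^\circ\in\R^n$ put $\xi^\circ=\nabla f(x^\circ)$ and
\begin{equation}\label{fhat}
\hat f(x)=f(x)-f(x^\circ)-\langle\xi^\circ,x-x^\circ\rangle,\qquad
\Sigma(x^\circ)=\{x\in\R^n\mid\hat f(x)\le1\}.
\end{equation}
The function $\hat f$ is strictly convex and has its minimum $0$ at $x^\circ$,
so the section $\Sigma(x^\circ)$ is compact. Moreover
\[
\square\hat f=n.
\]
As a function on the open orbit, $\hat f$ is not affected by the coordinate
changes of \S\ref{sec:charts}. We identify $\Sigma(x^\circ)$ with the
corresponding invariant subset of $M$.

\begin{lemma}\label{section}
There is $R\le C$ such that, for every $x^\circ\in\R^n$, the section
$\Sigma(x^\circ)$ is contained in $\Omega_\vartheta(R)$ for some vertex
$\vartheta$.
\end{lemma}

\begin{proof}
Given a point of $\bar\Delta$, choose a vertex of the smallest face containing
it. Every facet through the point then passes through this vertex. Hence the
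continuous function
\[
\xi\longmapsto\max_\vartheta\ \min\{l_k(\xi)\mid l_k(\vartheta)>0\}
\]
is positive on $\bar\Delta$, and so it has a positive lower bound. Let
$\vartheta$ realize the maximum at $\xi^\circ$, and use
$\vartheta$-coordinates, with standard basis $e_1,\dots,e_n$. Moving in the
direction $e_i$ does not decrease any $l_k$ that vanishes at $\vartheta$, and
the other $l_k$ are bounded below at $\xi^\circ$. So there is $\delta>0$,
depending only on $\Delta$, such that $\xi^\circ+\delta e_i\in\Delta$ for all
$i$.

Now $\hat f(x)=f(x)+u(\xi^\circ)-\langle\xi^\circ,x\rangle$, and
$f(x)\ge\langle\eta,x\rangle-u(\eta)$ for every $\eta\in\Delta$. Taking
$\eta=\xi^\circ+\delta e_i$ and using Proposition \ref{det}, we get
\[
\hat f(x)\ge\delta x_i+u(\xi^\circ)-u(\xi^\circ+\delta e_i)\ge\delta x_i-C.
\]
Therefore $\log|z_i|^2=x_i\le(1+C)/\delta$ on $\Sigma(x^\circ)$.
\end{proof}

\subsection{The main estimate}

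\begin{theorem}\label{metric}
On $M$ we have $c\,\omega_o\le\omega_f\le C\omega_o$ and
$|\p F|_{\omega_o}\le C$.
\end{theorem}

\begin{proof}
Let $X_1^o,\dots,X_n^o$ be the vector fields $X_i$ of one fixed lattice basis.
Define on $M$
\[
\mc E=|\p F|^2+T+\sum_i|X_i^o|^2,\qquad\Lambda=\max_M\mc E.
\]
Fix $R$ as in Lemma \ref{section}, and let $Z_\vartheta$ be the function on
$\Omega_\vartheta(R)$ given by Proposition \ref{ineq}.

On $\Omega_\vartheta(R)$ the metric $\omega_o$ is comparable to the Euclidean
one, so $T$ is comparable to $\sum|dz_i|^2$. The difference
$h-F=\log\det(g_{i\bar j})$ is a fixed smooth function, so
$|\p h-\p F|^2\le CT$. The fields $X_i$ and $X_i^o$ are related by a constant
invertible matrix. Hence there is a constant $C_2$ such that, for every vertex,
\begin{equation}\label{equiv}
C_2^{-1}\mc E\le Z_\vartheta\le C_2\,\mc E\qquad\text{on }\Omega_\vartheta(R).
\end{equation}

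The open orbit is dense, so we can choose $x^\circ\in\R^n$ with
$\mc E(x^\circ)\ge\Lambda/2$. Let $\hat f$ and $\Sigma=\Sigma(x^\circ)$ be as
in \eqref{fhat}, and choose $\vartheta$ with
$\Sigma\subset\Omega_\vartheta(R)$. On the compact set $\Sigma$ consider
\[
Z_\vartheta-C_2\Lambda\hat f .
\]
By \eqref{equiv}, this function is at least $\Lambda/(2C_2)>0$ at $x^\circ$,
and it is at most $0$ on $\p\Sigma$, where $\hat f=1$. So it attains its
maximum at an interior point $x'$. Since $\hat f\ge0$, we have
$Z_\vartheta(x')\ge\Lambda/(2C_2)$. At $x'$, Proposition \ref{ineq} and
$\square\hat f=n$ give
\[
0\ge\square Z_\vartheta-nC_2\Lambda
\ge c\Big(\frac{\Lambda}{2C_2}\Big)^2-C-nC_2\Lambda .
\]
Thus $\Lambda\le C$.

In particular $T\le C$, which gives $\omega_f\ge c\,\omega_o$. Together with
$F\le C$ this gives $\omega_f\le C\omega_o$. Finally
$|\p F|^2_{\omega_o}\le C|\p F|^2\le C$.
\end{proof}

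\begin{remark}
The section $\Sigma$ may come arbitrarily close to the divisors through
$\vartheta$. This does no harm, because they lie inside the chart where
Proposition \ref{ineq} holds. For this reason the faces of $\Delta$ need no
separate treatment.
\end{remark}

\subsection{Higher regularity}

Once the metric is bounded, the rest is standard. We use the Evans--Krylov
estimate in the following form, in which $B_s\subset\C^n$ is the ball of radius
$s$.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{EK}
Let $w\in C^2(B_1)$ be plurisubharmonic with $\det(w_{i\bar j})=e^h$, and let
$0<\alpha<\alpha'<1$. Then $\|w\|_{C^{2,\alpha}(B_{1/2})}$ is bounded in terms
of $n$, $\alpha$, $\alpha'$, $\sup|w|$, $\sup\sum w_{i\bar i}$ and
$\|h\|_{C^{\alpha'}(\bar B_1)}$.
\end{theorem}

\begin{corollary}\label{smooth}
For each $k$, the norm $\|\phi\|_{C^k(M)}$ is bounded in terms of
$\Delta,p,\lambda,k$ and finitely many derivatives of $K$.
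\end{corollary}

\begin{proof}
Cover $M$ by finitely many coordinate balls in the charts
$\mathsf U_\vartheta$. By Proposition \ref{det} and Theorem \ref{metric}, the
quantities $|f|$, $\sum f_{i\bar i}$ and $\|h\|_{C^1}$ are bounded on the
doubled balls. Theorem \ref{EK} then bounds $f$ in $C^{2,\alpha}$. For any real
coordinate derivative $\p_s$ in the chart we have
\begin{equation}\label{boot}
\square h=-K(X_1f,\dots,X_nf),\qquad\square(\p_sf)=\p_sh .
\end{equation}
Suppose that $f$ is locally bounded in $C^{k,\alpha}$ for some $k\ge2$. The
Schauder estimate for the first equation bounds $h$ in $C^{k,\alpha}$, and then
the estimate for the second bounds $f$ in $C^{k+1,\alpha}$. The corollary
follows by induction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{The continuity method}

Suppose that $\Delta$ is $(K,\lambda)$-stable. Put $K_0=\mc S(v)$ and
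$K_t=(1-t)K_0+tK$, and let
\[
I=\{t\in[0,1]\mid \mc S(u)=K_t\text{ for some }\phi\in\mc H\}.
\]
Then $0\in I$. By \eqref{parts}, $\mc L_{K_0}$ is nonnegative on $\mc C$ and
vanishes on affine functions. Since
$\mc L_{K_t}=(1-t)\mc L_{K_0}+t\mc L_K$, the polytope is
$(K_t,t\lambda)$-stable for every $t\in(0,1]$. We show that $I$ is open in
$[0,1]$ and that $I\cap[t_0,1]$ is closed for every $t_0>0$. Together these
facts give $I=[0,1]$.

\subsection{Openness}

This is the usual argument of LeBrun and Simanca \cite{LS}; compare \cite{D3}.
Extend $K_0$ and $K$ smoothly to $\R^n$. For an invariant K\"ahler potential
$\phi\in C^{4,\alpha}(M)$ and an affine function $a$ on $\R^n$, define
\[
\Phi(\phi,a,t)=\mc S(\omega_f)-(K_t+a)\circ\xi,\qquad\xi=\nabla g+\nabla\phi .
\]
This is a $C^1$ map into the invariant functions in $C^{\alpha}(M)$.

Let $\phi$ be a smooth solution for the parameter $t$. The variation of the
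scalar curvature in an invariant direction $\chi$ is
$-\mc D^*\mc D\chi+\langle\p\mc S,\p\chi\rangle$, where
$\mc D\chi=\bar\p\nabla^{1,0}\chi$; see \cite[\S4.1]{Sz}. Since
$\mc S=K_t\circ\xi$, the second term equals
$\sum_i(\p K_t/\p\xi_i)\,\chi_{x_i}$, which is the variation of $K_t\circ\xi$.
So the derivative of $\Phi$ in its first two variables at $(\phi,0,t)$ is
\[
(\chi,\dot a)\longmapsto-\mc D^*\mc D\chi-\dot a\circ\xi .
\]
The operator $\mc D^*\mc D$ is elliptic and self-adjoint, and it preserves real
invariant functions. For such a function
$\nabla^{1,0}\chi=\sum_i\chi_{\xi_i}X_i$ on the open orbit. This field is
holomorphic exactly when the real functions $\chi_{\xi_i}$ are constant. The
kernel therefore consists of the affine functions of $\xi$, and by the Fredholm
alternative the derivative above is surjective.

For $t'\in[0,1]$ near $t$, the implicit function theorem now gives $(\phi',a')$
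with $\Phi(\phi',a',t')=0$. The potential $\phi'$ is smooth, by Schauder theory
applied to \eqref{boot} with $K_{t'}+a'$ in place of $K$. By \eqref{parts} we
have $\mc L_{K_{t'}+a'}(a')=0$, and we also know that $\mc L_{K_{t'}}(a')=0$.
Subtracting gives $\int_\Delta a'^2d\mu=0$. Hence $a'=0$ and $t'\in I$.

\subsection{Closedness}

Let $t_j\in I\cap[t_0,1]$ converge to $t$, and choose solutions $\phi_j$ with
$u_j$ normalized. The polytope is $(K_{t_j},t_0\lambda)$-stable for every $j$,
and the functions $K_{t_j}$ are bounded in every $C^k(\bar\Delta)$. By
Corollary \ref{smooth}, a subsequence of $\phi_j$ converges in $C^\infty(M)$ to
an invariant function $\phi$. By Theorem \ref{metric}, $\phi\in\mc H$. Passing
to the limit in the equation shows that $t\in I$.

Therefore $1\in I$, and Theorem \ref{main} is proved.\qed

\end{document}
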